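# The decomposition numbers of the Temperley–Lieb algebra from Pascal's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the formula for the decomposition numbers of the Temperley–Lieb algebra, over every field and for every value of the parameter. We compute the rank of each cell form directly by linear algebra, the key step being one application of Pascal's rule. A statement about digits then turns these ranks into decomposition numbers.

## 1. Introduction

### The theorem

Let $k$ be a field and $\delta\in k$. A *diagram* $m\to n$ is a noncrossing pairing of $m$ points on the bottom and $n$ points on the top of a rectangle. A *morphism* is a linear combination of diagrams. The product $yx$ stacks $y$ on top of $x$ and replaces each loop by $\delta$. The morphisms $n\to n$ form the Temperley–Lieb algebra $\mathrm{TL}_n$.

Write $x^*$ for the reflection of $x$ in a horizontal line. A *cup diagram* is one in which no two bottom points are joined, and its reflection is a *cap diagram*.

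For $m\equiv n \pmod 2$, the *cell module* $S(n,m)$ is the space of morphisms $m\to n$ modulo the diagrams that are not cup diagrams. It carries the bilinear form
$$\langle x,z\rangle=\text{the coefficient of the identity diagram in }x^*z .$$
Let $D(n,m)$ be the quotient of $S(n,m)$ by the radical of this form. Both modules are zero if $m>n$.

Choose $q$ in an algebraic closure of $k$ with $\delta=-q-q^{-1}$, and put
$$[a]=q^{a-1}+q^{a-3}+\dots+q^{1-a}.$$
Up to sign, this is the usual quantum number, a polynomial in $\delta$. Let $\ell$ be the least positive integer with $[\ell]=0$, or $\infty$ if there is none. Let $p$ be the characteristic of $k$, with $p=\infty$ in characteristic zero.

Put $p^{(0)}=1$ and $p^{(i)}=\ell p^{i-1}$ for $i\ge1$. The *digits* $a_i$ of an integer $a\geq 0$ are defined by
$$a=\sum_i a_ip^{(i)},\qquad 0\le a_0<\ell,\qquad 0\le a_i<p\quad(i\ge1).$$
If $\ell=\infty$ the only digit is $a_0$, and if $\ell<p=\infty$ the only digits are $a_0$ and $a_1$. For $r\ge0$, write $r+1=\sum_{i\le d}a_ip^{(i)}$ with $a_d\neq0$, and set
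$$\operatorname{supp}(r)=\{a_dp^{(d)}\pm a_{d-1}p^{(d-1)}\pm\dots\pm a_0p^{(0)}-1\}.$$

The following is the main theorem of Spencer's paper [Sp, Theorem 8.4].

**Theorem.** *Let $k$ and $\delta$ be arbitrary, let $m\equiv r\equiv n\pmod 2$, and suppose $D(n,r)\ne0$. Then*
$$[S(n,m):D(n,r)]=\begin{cases}1&\text{if } m\in\operatorname{supp}(r),\\ 0&\text{otherwise.}\end{cases}$$

### Earlier proofs

I know of three earlier approaches.

1. **Specht modules.** For $\delta=\pm2$, the theorem is James's formula for two-part partitions [J1, Theorem 24.15]. He obtained a $q$-analogue for general linear groups in [J2]. These arguments build on his structure theory of Specht and permutation modules.

2. **Tilting modules.** Quantum Schur–Weyl duality [DPS] and tilting theory identify the decomposition numbers with the Weyl multiplicities of the indecomposable tilting modules for quantum $\mathrm{SL}_2$. Those are computed by Donkin's tensor product theorem [D1, D2], which uses the classical and quantum Frobenius morphisms. See [An, STWZ]. This deduction is the shortest of the three on the page, but the work lies in the theorems it quotes.

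3. **Diagrams.** Spencer [Sp] uses the Gram determinant formula, a central element, the Graham–Lehrer homomorphisms between cell modules, and a composition law due to Cox, Graham and Martin [CGM]. He then proves a lower and an upper bound by two separate inductions.

Martin, Senécal and Spencer [MSS] have since determined the submodule structure of the cell modules, using mixed Jones–Wenzl idempotents. The constructions of those idempotents take the numbers in the Theorem, or equivalent data, as input; see [STWZ, §1]. Smith forms of the cell form in special cases are found in [KN] and, for $m=0$, in [Ar].

### What is new

The new contribution is the proof. In [Sp] and [An], the dimensions of the simple modules are deduced from the decomposition numbers or tilting characters. We go in the opposite direction, which is possible because the radical of the cell form is cut out by the image of a single explicit operator (Proposition 4(a)). I have not found this description, or the resulting proof, in the literature.

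The proof needs no Schur–Weyl duality, tilting modules, Frobenius morphisms, blocks, Gram determinants, Jones–Wenzl idempotents or homomorphisms between cell modules. There are no separate upper and lower bounds, and no induction on $n$ or on the digits. The rank computation does not involve $\ell$ or $p$ at all.

Several ingredients are borrowed, and all are proved below. Section 3 describes the standard spin-chain representation and Lusztig's divided powers. At $q=1$ these are the inclusion maps between subsets, which James also used. Lemma 3 is a $q$-version of Bier's basis [Bi], which builds on Frankl [Fr]. Equation (7) is a $q$-version of a case of Wilson's rank formula [Wi]. Frumkin–Yakir [FY] and Jolliffe [Jo] derived Wilson's formula from Specht modules. The idempotent truncation in Section 5 is standard and is also used in [Sp].

### Background

Besides textbook identities for $q$-factorials and $q$-binomials, we use only three basic facts.

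* **(B1)** Diagrams are generated, under stacking and juxtaposition, by $\cup:0\to2$ and $\cap:2\to0$. The defining relations are $\cap\cup=\delta$ and the zigzag relations $(1\otimes\cap)(\cup\otimes1)=1=(\cap\otimes1)(1\otimes\cup)$.
* **(B2)** For $0\le 2i\le n$, the number of cup diagrams $n-2i\to n$ is the ballot number $\binom ni-\binom n{i-1}$.
* **(B3)** The nonzero $D(n,r)$ form a complete set of pairwise non-isomorphic simple $\mathrm{TL}_n$-modules [GL, Theorem 3.4]. This is needed even to state the Theorem.

## 2. Binomial coefficients and digits

The Gaussian binomial ${a\brack b}=\frac{[a]!}{[b]!\,[a-b]!}$ is a Laurent polynomial in $q$ with integer coefficients, so it can be evaluated at our $q$. Pascal's rule reads
$$
{m+1+j\brack j}=q^{-j}{m+j\brack j}+q^{m+1}{m+j\brack j-1}\qquad(m\ge0,\ j\ge1).\tag{1}
$$

**Lemma 1** (the $q$-Lucas criterion). *For $0\le b\le a$, we have ${a\brack b}\neq0$ if and only if $b_i\le a_i$ for all $i$. Equivalently, adding $b$ to $a-b$ involves no carry.*

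*Proof.* This is clear if $\ell=\infty$. Otherwise, either $q^2$ is a primitive $\ell$-th root of unity, or $q^2=1$ and $\ell=p$. In both cases $q^{2\ell}=1$ and $\prod_{i=0}^{\ell-1}(1-q^{2i}X)=1-X^\ell$. The $q$-binomial theorem therefore gives
$$\sum_b(-1)^bq^{b(a-1)}{a\brack b}X^b=\prod_{i=0}^{a-1}(1-q^{2i}X)=\prod_{i=0}^{a_0-1}(1-q^{2i}X)\,\prod_{i\ge1}\bigl(1-X^{p^{(i)}}\bigr)^{a_i}.$$
So ${a\brack b}$ is a unit times ${a_0\brack b_0}\prod_{i\ge1}\binom{a_i}{b_i}$. Since $a_0<\ell$ and $a_i<p$ for $i\ge1$, this is nonzero exactly when $b_i\le a_i$ for all $i$. ∎

Note that $m\in\operatorname{supp}(r)$ forces $r\ge m$ and $r\equiv m\pmod2$. The next lemma is the only other fact about supports that we need.

**Lemma 2.** *Given $m,h\ge0$, there is exactly one pair of integers $r,j\ge0$ with*
$$r+2j=m+2h,\qquad m\in\operatorname{supp}(r),\qquad {r+1+j\brack j}\ne0 .$$

*Proof.* Put $g=m+1+h$. Suppose $(r,j)$ is such a pair, and put $a=r+1$. Since $m\in\operatorname{supp}(r)$, the terms $a_ip^{(i)}$ can be divided into two groups whose sums $a^+$ and $a^-$ satisfy
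$$a^++a^-=r+1,\qquad a^+-a^-=m+1.$$
Then $h=a^-+j$ and $g=a^++j$. By Lemma 1 the sum $a+j$ has no carry, so neither do these two sums. Hence $\{g_i,h_i\}=\{a_i+j_i,\ j_i\}$, and so $j_i=\min(g_i,h_i)$. This determines $j$, and hence $r$.

Conversely, define $j$ and $a$ by the digits $j_i=\min(g_i,h_i)$ and $a_i=|g_i-h_i|$, and put $r=a-1$. Then $a+2j=g+h$, that is, $r+2j=m+2h$. The sum $a+j$ has no carry, so the binomial is nonzero. Finally $m+1=g-h=\sum_i\pm a_ip^{(i)}$. Since $g>h$, we have $a\ge1$ and the leading nonzero term has a plus sign. Thus $m\in\operatorname{supp}(r)$. ∎

## 3. Diagrams acting on words

In Sections 3 and 4 we enlarge $k$ so that $q\in k$. This does not change $\dim D(n,m)$, which is the rank of a matrix.

Let $V^n$ have as basis the words of length $n$ in the letters ${\uparrow}$ and ${\downarrow}$. The *weight* $|w|$ of a word is its number of ${\uparrow}$'s minus its number of ${\downarrow}$'s. Let $V^n_\mu$ be the span of the words of weight $\mu$. Put
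$$\cup(1)={\uparrow\downarrow}-q\,{\downarrow\uparrow},\qquad \cap({\uparrow\downarrow})=-q^{-1},\qquad \cap({\downarrow\uparrow})=1,\qquad \cap({\uparrow\uparrow})=\cap({\downarrow\downarrow})=0 .$$
These maps satisfy the relations (B1). So every morphism $m\to n$ acts as a weight-preserving map $V^m\to V^n$.

A diagram that is not a cup diagram joins two adjacent bottom points, so it kills ${\uparrow}^m$ and ${\downarrow}^m$. Hence $z({\uparrow}^m)$ and $z({\downarrow}^m)$ are well defined for $z\in S(n,m)$. The identity is the only cup diagram $m\to m$, so for every cup diagram $x:m\to n$,
$$
x^*z({\uparrow}^m)=\langle x,z\rangle\,{\uparrow}^m,\qquad x^*z({\downarrow}^m)=\langle x,z\rangle\,{\downarrow}^m.\tag{2}
$$

**A pairing.** For $u,v\in V^n$, let $(u,v)\in k$ be the result of applying $n$ nested caps to the concatenation $uv$. Each word pairs nontrivially with exactly one word, obtained by reversing it and flipping every letter. So the pairing of $V^n_{-\mu}$ with $V^n_\mu$ is perfect. Sliding a diagram $x$ over the nested caps gives
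$$
(xu,v)=(u,x^\circ v),\tag{3}
$$
where $x^\circ$ is $x$ rotated through $180^\circ$.

**Lowering operators.** For the moment, let $q$ be an indeterminate and work over $\mathbb Z[q^{\pm1}]$. For a word $w$, let $h_i(w)$ be the weight of its first $i-1$ letters. For a set $P$ of positions at which $w$ has ${\uparrow}$, let $w^P$ be the word with those letters changed to ${\downarrow}$. Define
$$Fw=\sum_{i\,:\,w_i={\uparrow}}q^{h_i(w)}\,w^{\{i\}},\qquad\text{so that}\qquad F(uv)=(Fu)v+q^{|u|}u(Fv)$$
for words $u,v$.

We have $F({\uparrow\downarrow}-q\,{\downarrow\uparrow})=0$ and $\cap F({\uparrow\uparrow})=\cap({\downarrow\uparrow}+q\,{\uparrow\downarrow})=0$. Since $\cup$ and $\cap$ preserve weight, it follows that $F$ commutes with every diagram. In particular the nested caps kill $F(uv)$, so
$$(Fu,v)=-q^{|u|}(u,Fv).$$

In $F^jw$, each set $P$ of $j$ positions is flipped in all $j!$ orders. An order contributes $\prod_{i\in P}q^{h_i(w)}$, times a factor $q^{-2}$ for each pair in $P$ whose left member is flipped first. Since $\sum_{\sigma\in\mathfrak S_j}q^{-2\operatorname{inv}(\sigma)}=q^{-\binom j2}[j]!$, the operator $F^{(j)}=F^j/[j]!$ is given by
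$$F^{(j)}w=\sum_{|P|=j}q^{\sum_{i\in P}h_i(w)-\binom j2}\;w^P .$$
Its coefficients are Laurent polynomials, so we may now specialise $q$ to our element of $k$. The identities above give the following properties.

* **(F1)** $F^{(j)}$ lowers weight by $2j$ and commutes with all diagrams, and $F^{(i)}F^{(j)}={i+j\brack j}F^{(i+j)}$.
* **(F2)** $F^{(j)}({\uparrow}^m)\ne0$ for $0\le j\le m$. Moreover $F^{(m)}({\uparrow}^m)={\downarrow}^m$ and $F^{(m+1)}({\uparrow}^m)=0$.
* **(F3)** For $u\in V^n_\mu$, the scalars $(F^{(j)}u,v)$ and $(u,F^{(j)}v)$ agree up to a sign and a power of $q$.

Since $V^\lambda_\nu=0$ for $\nu>\lambda$, (F1) also gives:

* **(F4)** Every diagram $n\to\lambda$ kills $F^{(j)}V^n_\nu$ whenever $\nu>\lambda$.

## 4. The rank of the cell form

Fix $n$, and write $V_\mu=V^n_\mu$. The indices $m,\lambda,\mu$ all have the parity of $n$. For $m\ge0$ put $s_m=\dim S(n,m)$. By (B2),
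$$
s_m=\dim V_m-\dim V_{m+2}.\tag{4}
$$
Define
$$L_m=\{z({\downarrow}^m):z\in S(n,m)\}\subseteq V_{-m},$$
$$N_m=\{v\in V_m: yv=0\text{ for all cap diagrams }y:n\to m\}.$$

Order words lexicographically, with ${\uparrow}$ before ${\downarrow}$. For a cup diagram $x$, the first word occurring in $x({\downarrow}^m)$ has ${\uparrow}$ exactly at the left ends of the cups. These left ends determine $x$: going through them from right to left, each is joined to the nearest unused point on its right. So the vectors $x({\downarrow}^m)$ are linearly independent, and $\dim L_m=s_m$.

For $v\in V_m$, the vector $x^\circ v$ is a multiple of ${\uparrow}^m$. By (3), it vanishes exactly when $(x({\downarrow}^m),v)=0$. As $x$ runs over the cup diagrams, $x^\circ$ runs over the cap diagrams. Hence
$$
N_m=L_m^\perp\quad\text{in }V_m.\tag{5}
$$
For each $m\ge0$, choose any vector space complement $C_m$ to $N_m$ in $V_m$. By (5), $\dim C_m=s_m$.

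**Lemma 3.** *For every $\mu$, positive or not, the map*
$$\bigoplus_{\lambda\ge|\mu|}C_\lambda\longrightarrow V_\mu,\qquad (c_\lambda)\longmapsto\sum_\lambda F^{((\lambda-\mu)/2)}c_\lambda$$
*is bijective.*

*Proof.* By (4), both sides have dimension $\dim V_{|\mu|}$, so it suffices to prove injectivity. Given a nonzero tuple, take the least $\lambda$ with $c_\lambda\ne0$. Since $c_\lambda\notin N_\lambda$, some cap diagram $y:n\to\lambda$ satisfies $yc_\lambda=\alpha\,{\uparrow}^\lambda$ with $\alpha\ne0$.

By (F4), $y$ kills the other terms of the sum. So it sends the sum to $\alpha F^{((\lambda-\mu)/2)}({\uparrow}^\lambda)$. This is nonzero by (F2), because $0\le(\lambda-\mu)/2\le\lambda$. ∎

**Proposition 4.** *Let $m\ge0$, and put $I=F^{(m+1)}V_{m+2}\subseteq V_{-m}$.*

*(a) An element $z\in S(n,m)$ lies in the radical of the cell form if and only if $z({\downarrow}^m)\in I$.*

*(b) We have*
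$$
\dim D(n,m)=\sum_{j\ge0\,:\ {m+1+j\brack j}\ne0}\bigl(\dim S(n,m+2j)-\dim S(n,m+2j+2)\bigr).\tag{6}
$$

*Proof.* Put $\beta_j={m+1+j\brack j}$ and $J=\{j\ge0:\beta_j\ne0\}$. Note that $0\in J$. By (F1),
$$F^{(m+1)}F^{(j)}=\beta_jF^{(m+1+j)},$$
so $F^{(m+1)}$ is diagonal in the decompositions of Lemma 3. We use this twice.

*Step 1: the dimension of $I$.* By Lemma 3 for $\mu=m+2$, the space $I$ consists of the sums $\sum_{j\ge0}\beta_jF^{(m+1+j)}c_j$ with $c_j\in C_{m+2j+2}$. Lemma 3 for $\mu=-m$ then gives
$$
\dim I=\sum_{j\in J}s_{m+2j+2}.\tag{7}
$$

*Step 2: the dimension of $L_m+I$.* Let $K=\{v\in V_m:F^{(m+1)}v=0\}$. By (F3), $K=I^\perp$. With (5), this gives $N_m\cap K=(L_m+I)^\perp$.

By Lemma 3, each $v\in V_m$ is uniquely of the form $\sum_{j\ge0}F^{(j)}c_j$ with $c_j\in C_{m+2j}$. The terms with $j\ge1$ lie in $N_m$ by (F4), so $v\in N_m$ exactly when $c_0=0$. In that case
$$F^{(m+1)}v=\sum_{j\ge1}F^{(m+1+j)}(\beta_jc_j).$$
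By Lemma 3 for $\mu=-m-2$, this vanishes exactly when every $\beta_jc_j$ does. Since $\beta_0=1$, we have shown that
$$
v\in N_m\cap K\iff \beta_jc_j=0\ \text{ for all }j\ge0.\tag{8}
$$
Taking the codimension of $N_m\cap K$ in $V_m$ gives
$$
\dim(L_m+I)=\sum_{j\in J}s_{m+2j}.\tag{9}
$$

*Step 3: the radical.* Suppose $z({\downarrow}^m)\in I$. By (F4), every cap diagram $n\to m$ kills $z({\downarrow}^m)$. So $z$ lies in the radical, by (2).

Conversely, let $z$ lie in the radical, and put $v=z({\uparrow}^m)$. Then $v\in N_m$ by (2). By (F1) and (F2), we have $v\in K$ and $F^{(m)}v=z({\downarrow}^m)$. So (8) gives $v=\sum_{j\ge1}F^{(j)}c_j$ with $\beta_jc_j=0$. By Pascal's rule (1), the equation $\beta_jc_j=0$ says that
$${m+j\brack j}c_j=-q^{m+1+j}{m+j\brack j-1}c_j .$$
Apply $F^{(m+j)}$ to both sides and use (F1):
$$F^{(m)}F^{(j)}c_j=-q^{m+1+j}\,F^{(m+1)}F^{(j-1)}c_j\in I .$$
Summing over $j\geq1$ gives $z({\downarrow}^m)=F^{(m)}v\in I$. This proves (a).

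By (a), the map $z\mapsto z({\downarrow}^m)$ induces an isomorphism $D(n,m)\cong(L_m+I)/I$. Subtracting (7) from (9) proves (b). ∎

## 5. Proof of the Theorem

We return to the original field $k$, over which (6) still holds. Let $t\geq0$ have the parity of $m$. Apply (6) to $D(t,r)$, and sum over all $r$ with $m\in\operatorname{supp}(r)$. By Lemma 2, each of the values $m,m+2,m+4,\dots$ occurs exactly once as $r+2j$. So the sum telescopes:
$$
\sum_{r\,:\,m\in\operatorname{supp}(r)}\dim D(t,r)=\sum_{h\ge0}\bigl(\dim S(t,m+2h)-\dim S(t,m+2h+2)\bigr)=\dim S(t,m).\tag{10}
$$

It remains to see that these identities determine the multiplicities. Let $\Lambda=\{r:D(n,r)\neq0\}$, and take $t\in\Lambda$. There are morphisms $f:t\to n$ and $f':n\to t$ with $f'f=1$. For $t\ge1$ this follows from the zigzag relation, and for $t=n$ it is trivial. If $t=0<n$, then $\delta\ne0$, since otherwise the form on $S(n,0)$ would vanish. In that case take any cup diagram $f$ and put $f'=\delta^{-n/2}f^*$.

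Composition with $f$ and $f'$ gives linear maps between $S(t,r)$ and $S(n,r)$. They preserve the radicals, because $\langle x,fz\rangle=\langle f^*x,z\rangle$, and likewise for $f'$. Since $f'f=1$, the idempotent $e=ff'\in\mathrm{TL}_n$ satisfies
$$\dim eS(n,r)=\dim S(t,r),\qquad \dim eD(n,r)=\dim D(t,r)$$
for every $r$. In particular, only $r\in\Lambda$ contribute to (10).

As $e$ is idempotent, the functor $M\mapsto eM$ is exact. Applying it to a composition series of $S(n,m)$ and using (B3), we get
$$
\sum_{r\in\Lambda}[S(n,m):D(n,r)]\,\dim D(t,r)=\dim S(t,m)\qquad(t\in\Lambda).\tag{11}
$$
The matrix $(\dim D(t,r))_{t,r\in\Lambda}$ is unitriangular, since $D(t,r)=0$ for $r>t$ and $\dim D(t,t)=1$. So the multiplicities are the unique solution of the linear system (11). By (10), the indicator function of $\{r\in\Lambda:m\in\operatorname{supp}(r)\}$ solves the same system. This proves the Theorem. ∎

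**Example.** Take $k=\mathbb F_2$ and $\delta=1$, so that $\ell=3$ and $p=2$. For $n=10$ we have $(s_2,s_4,s_6,s_8,s_{10})=(90,75,35,9,1)$. The numbers $j\le4$ that can be added to $3$ without a carry are $0,1,2$. So (6) gives $\dim D(10,2)=s_2-s_8=81$, and similarly $\dim D(10,8)=9$. The $r\le10$ with $2\in\operatorname{supp}(r)$ are $2$ and $8$, and indeed $81+9=90$. These dimensions agree with the table in [Sp, §9].
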